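\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\SK}{{\rm SK}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Gr}{{\rm G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\Hb}{\overline{H}}
\newcommand{\ab}{{\rm ab}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

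\title[$\SK_1$ of a $p$-adic group ring via free groups]
{$\SK_1$ of a $p$-adic group ring via free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and let $R$ be a $p$-adically complete domain of
characteristic zero with a lift of Frobenius. Under further conditions on $R$,
Chinburg, Pappas and Taylor extended a theorem of Oliver by identifying
$\SK_1(R[G])$ with a quotient of a second homology group of $G$. We give a short
proof of their theorem under fewer conditions. It rests on the fact that the
group logarithm of a free group is invertible in degrees two and higher.
\end{abstract}

\maketitle

\section{Introduction}

The group $\Kr_1(A)$ of a ring $A$ is the abelianization of $\GL(A)$. Fix an
integral domain $R$ of characteristic zero, and an algebraic closure $N^c$ of its
field of fractions. For an $R$-algebra $A$ put
\[
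\SK_1(A)=\ker\big(\Kr_1(A)\to \Kr_1(N^c\otimes_R A)\big).
\]
When $A=R[G]$ for a finite group $G$, this is the kernel of the determinant maps
attached to the irreducible characters of $G$. Oliver computed it for rings of
$p$-adic integers (see [O1] and Chapters 8 and 12 of [O2]). Chinburg, Pappas and
Taylor [CPT2] extended the computation to coefficient rings of higher dimension,
building on their study [CPT1] of the image of the determinant. The purpose of
this paper is to give a simpler proof of the main theorem of [CPT2].

Fix a prime $p$. The letter $W$ always stands for the ring of integers of a
finite unramified extension of $\Q_p$. We impose the following on $R$.

\medskip
\textbf{Standing Hypotheses.}

(i) $R$ is $p$-adically complete.

(ii) $R$ is equipped with a Frobenius lift, that is, a $\Z_p$-algebra
endomorphism $F$ with $F(r)\equiv r^p \bmod pR$ for all $r$.

(iii) $\SK_1(R\otimes_{\Z_p}W)=\{1\}$ for every $W$.
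\medskip

In [CPT2] it is assumed in addition that $R$ is Noetherian of finite Krull
dimension, that $pR$ is prime, that $R/(1-F)R$ is torsion free and, for general
$G$, that $R$ is normal. We need none of these conditions. Since (iii) is
automatic for local rings, the results below also apply, for instance, to
$\Z_p[[t^2,t^3]]$ with $F(t)=t^p$.

Write $R_F=R/(1-F)R$. Let $\Hb_2(G)$ be the quotient of $H_2(G)=H_2(G,\Z)$ by the
subgroup $H_2^{\ab}(G)$ generated by the images of the $H_2(A)$ for abelian
subgroups $A$. We first prove [CPT2, Theorem 1.6]:

\begin{theorem}\label{thmA}
For a finite $p$-group $G$ there is a natural isomorphism
$\SK_1(R[G])\cong R_F\otimes\Hb_2(G)$.
\end{theorem}

For arbitrary $G$, let $G_r$ be the set of elements of order prime to $p$, with
$G$ acting by conjugation. Let $\Hb_2(G,R[G_r])$ be the quotient of
$H_2(G,R[G_r])$ by the images of the $H_2(A,R[A_r])$ for abelian subgroups $A$.
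The operator $\Psi(rg)=F(r)g^p$ acts on this group, and a subscript $\Psi$
denotes coinvariants. The main result is [CPT2, Theorem 1.7]:

\begin{theorem}\label{thmB}
For every finite group $G$ there is an isomorphism
\[
\Theta_{R[G]}:\SK_1(R[G])\xrightarrow{\ \sim\ }\Hb_2(G,R[G_r])_\Psi ,
\]
natural in $G$ and in the pair $(R,F)$.
\end{theorem}

The proofs in [O1] and [CPT2] treat a $p$-group by dividing out one central
element of order $p$ at a time. They control the resulting kernels by a series
of commutator identities, and finish with an induction over central extensions.
We replace all of this by one calculation in a free group $\cF$. The completed
group ring of $\cF$ is a ring of noncommutative power series. On its cyclic words
of length $n\geq2$, the operator $\Psi/p$ is nilpotent modulo $p$. The group
logarithm $(1-\Psi/p)\log$ can therefore be inverted there, and its inverse is
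functorial in $\cF$. For a presentation $G=\cF/\cN$, this functoriality and Hopf's
formula give Theorem \ref{thmA} (Section \ref{s3}). Sections \ref{s4}--\ref{s6}
deduce Theorem \ref{thmB}. We use no result of [CPT1] or [CPT2], and no earlier
computation of $\SK_1$ or of the image of the determinant. Apart from standard
algebra, the only inputs are the classical theorems of representation theory
listed in \S\ref{ss41}.

Several ingredients come from earlier work. The group logarithm is due to Taylor
[T] and Oliver, and our proof of its integrality is Oliver's [O2, Theorem 6.2].
Also from Oliver are the recipe for $\Theta^{-1}$, which he applies to finite
extensions of $G$, and the use of central subgroups containing no commutators.
The reduction to $p$-groups follows the plan of [O2, Chapters 11 and 12] and
[CPT2, Sections 4--6]. In it, an averaging argument (Lemma \ref{coprime}) takes
the place of a filtration argument. Logarithms on $\Kr_1$ of noncommutative power
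series rings are studied in [P] and [DKNP]. The eigenvalue computation in
Proposition \ref{key} is the familiar one for power maps on a free algebra
[Re, Chapter 3], and the approximation argument there is of the kind used in
[CPT2, Section 2]. Finally, Fukaya and Kato [FK] and Witte [Wi] deduced from the
theorems of Oliver and of [CPT2] that $\SK_1$ vanishes in the limit for profinite
groups of cohomological $p$-dimension one. We go in the opposite direction,
starting from the free case.

\section{Generalities on $\Kr_1$}\label{s2}

Tensor products of $\Z_p$-modules are taken over $\Z_p$. The class in $\Kr_1(A)$
of a unit $u$ is written $\kappa(u)$. The groups $\SK_1$ are compatible with
$R$-algebra homomorphisms, finite products and passage to matrix rings. Taking
determinants shows:
\begin{equation}\label{comm}
\text{if $A$ is commutative and $R$-free, and $\kappa(u)\in\SK_1(A)$, then $u=1$.}
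\end{equation}

\begin{lemma}\label{rad}
If the ideal $I$ lies in the Jacobson radical of $A$, then the kernel of
$\Kr_1(A)\to\Kr_1(A/I)$ is $\kappa(1+I)$.
\end{lemma}

\begin{proof}
Elementary matrices lift, so a class in the kernel is represented by a matrix
congruent to $1$ modulo $I$. Row and column operations make it diagonal, with
entries in $1+I$. Its class is that of the product of these entries.
\end{proof}

Call an ideal $I$ of a $p$-adically complete ring \emph{small} if it is closed
and is nilpotent modulo $p$. Such an ideal lies in the radical. For $u\in1+I$ and
$a\in\Z_p$ the binomial series defines $u^a\in 1+I$, continuously in $a$.

\begin{lemma}\label{coprime}
Let $I$ be a small ideal of $A$, and let $\zeta\in A$ satisfy $\zeta^m=1$ with
$p\nmid m$. Then every class in $\kappa(1+I)$ is represented by an element of
$1+I$ that commutes with $\zeta$.
\end{lemma}

\begin{proof}
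Given $u\in 1+I$, put $w=\zeta u$, $b=(w^m)^{1/m}$ and $\zeta_1=wb^{-1}$. Then $b$
lies in $1+I$ and commutes with $\zeta_1$. Also $\zeta_1^m=1$ and
$\zeta_1\equiv\zeta \bmod I$. So $v=m^{-1}\sum_{i=0}^{m-1}\zeta_1^i\zeta^{-i}$ lies
in $1+I$ and satisfies $v^{-1}\zeta_1v=\zeta$. Hence $u'=v^{-1}bv$ commutes with
$\zeta$, and $v^{-1}\zeta uv=\zeta u'$ gives $\kappa(u)=\kappa(u')$.
\end{proof}

By an \emph{admissible ring} we mean a ring $S=R\otimes\cW$, where $\cW$ is a
finite product of rings $W$, together with a Frobenius lift $F$ on $S$. By (iii),
$\SK_1(S)=\{1\}$. Given $G$, let $\cO\subset N^c$ be the ring of integers of a finite
extension of $\Q_p$ that splits $G$. Each representation
$\rho:G\to\GL_n(\cO)$ gives a homomorphism
$\det_\rho:\Kr_1(S[G])\to(S\otimes\cO)^\times$.

\begin{lemma}\label{det}
For admissible $S$ we have $\SK_1(S[G])=\bigcap_\rho\ker(\det_\rho)$.
\end{lemma}

\begin{proof}
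The ring $S\otimes\cO$ is $R$-free, so it embeds in $N^c\otimes_R(S\otimes\cO)$.
This gives one inclusion. Conversely, $N^c\otimes_RS[G]$ is a product of matrix
algebras over $N^c$, and the determinant on each factor is some $\det_\rho$
followed by a homomorphism $S\otimes\cO\to N^c$.
\end{proof}

\section{$p$-groups}\label{s3}

Until Proposition \ref{SK}, $S$ may be any commutative, $p$-adically complete,
torsion free ring with a Frobenius lift $F$. For a group $G$, we write $I_G$ for
the augmentation ideal of $S[G]$ and define $\Psi$ on $S[G]$ by
$\Psi(\sum r_gg)=\sum F(r_g)g^p$. For a ring $A$, we write $[A,A]$ for the additive
group generated by all $ab-ba$, and $\phi:A\to A/[A,A]$ for the projection. For
elements of a group, $[g,h]=ghg^{-1}h^{-1}$.

\subsection{The group logarithm of a free group}

Let $\cF$ be free on $x_1,\dots,x_d$, and put $X_i=x_i-1$. The completion
$\Lambda=\varprojlim S[\cF]/I_\cF^n$ is the ring of power series over $S$ in the
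noncommuting variables $X_i$. Let $J$ be the ideal of series with constant term
zero. Moving the first letter of a word to the end changes it by a term
$\pm(X_ia-aX_i)$. Arguing degree by degree, we see that $[\Lambda,\Lambda]$
consists of the sums $\sum_i(X_ia_i-a_iX_i)$ with $a_i\in\Lambda$, and that
\[
\phi(\Lambda)=\prod\nolimits_{n\geq0}S\otimes\cL_n ,
\]
where $\cL_n$ is the free abelian group on the cyclic words of length $n$. We write
$\Lambda'$ and $J'$ for the same objects formed over $S[1/p]$. Thus
$\phi(\Lambda)\subset\phi(\Lambda')$.

The operator $\Psi$ preserves $I_\cF^n$. Indeed, this ideal is spanned by products
$Y_1\cdots Y_n$ with $Y_i=g_i-1$ and $g_i\in\cF$. By inclusion--exclusion,
$\Psi(Y_1\cdots Y_n)$ is the sum of those monomials in the expansion of
$((1+Y_1)\cdots(1+Y_n))^p$ that involve every $Y_i$. So $\Psi$ extends continuously
to $\Lambda$ and $\Lambda'$. As $(gh)^p$ and $(hg)^p$ are conjugate, it descends to
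$\phi(\Lambda)$ and $\phi(\Lambda')$. The \emph{group logarithm} of $u\in1+J$ is
\[
\Gamma(u)=(1-p^{-1}\Psi)\,\phi(\log u)\in\phi(J').
\]

\begin{lemma}\label{integral}
The maps $\phi\circ\log$ and $\Gamma$ induce homomorphisms on $\kappa(1+J)$, and
$\Gamma$ takes values in $\phi(J)$.
\end{lemma}

\begin{proof}
Let $\partial$ be the derivation that multiplies terms of degree $n$ by $n$. It
acts bijectively on $\phi(J')$. By the Leibniz rule,
$U\mapsto\phi(\tr(U^{-1}\partial U))$ is a homomorphism $\GL(\Lambda)\to\phi(J')$,
so it factors through $\Kr_1(\Lambda)$. On $1+J$ it equals
$\partial\circ\phi\circ\log$. This proves the first assertion.

For $x\in J$ we have
\begin{equation}\label{series}
\Gamma(1-x)=-\sum_{p\nmid n}\frac{\phi(x^n)}{n}
-\sum_{n\geq1}\frac{\phi(x^{pn})-\Psi\phi(x^n)}{pn}.
\end{equation}
We show that each term is integral. By continuity we may take $x=\sum_ir_ig_i$ in
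$S[\cF]$. Grouping sequences of indices into orbits under rotation gives
\[
\phi(x^k)=\sum\nolimits_{e\mid k}\sum\nolimits_{w}e\,r_w^{k/e}\phi(g_w^{k/e}).
\]
Here $w$ runs over the aperiodic sequences of length $e$ up to rotation, and $r_w$,
$g_w$ are the corresponding products. If $e$ divides $pn$ but not $n$, then
$e\in pn\Z_p$. If $e$ divides $n$, then the contribution of $w$ to
$\phi(x^{pn})-\Psi\phi(x^n)$ has coefficient $e(r_w^{pn/e}-F(r_w)^{n/e})$. This lies
in $pnS$, because $a\equiv b \bmod p$ implies $a^k\equiv b^k \bmod pk$.
\end{proof}

\begin{proposition}\label{key}
The map $\Gamma:\kappa(1+J^2)\to\phi(J^2)$ is an isomorphism.
\end{proposition}

\begin{proof}
Let $n\geq2$. On $\phi(J^n)/\phi(J^{n+1})=S\otimes\cL_n$ the operator $\Psi$ acts as
$F\otimes\psi_n$, where $\psi_n$ is an endomorphism of $\cL_n$ independent of $S$.
For $y\in J^n$,
\begin{equation}\label{leading}
\Gamma(1+y)\equiv(1-p^{-1}\Psi)\phi(y)\mod\phi(J'^{\,n+1}).
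\end{equation}

To study $\psi_n$, take $S=\Z_p$. Lemma \ref{integral} and (\ref{leading}) show that
$\psi_n=p\theta_n$ for an endomorphism $\theta_n$ of $\cL_n$. Put
$q(t)=\prod_{k=2}^n(t-p^k)$. For $g\in\cF$ we have $\Psi^j(g)=\exp(p^j\log g)$, so
modulo $J'^{\,n+1}$
\[
q(\Psi)g\equiv\sum_{k=0}^nq(p^k)\frac{(\log g)^k}{k!}=q(1)+q(p)\log g .
\]
Since $\phi\circ\log$ is a homomorphism, $q(\Psi)$ kills $\phi((g-1)(h-1))$ modulo
$\phi(J'^{\,n+1})$. The elements $(g-1)(h-1)$ span $J^2/J^{n+1}$, so $q(\psi_n)=0$.
This says that $\prod_{k=2}^n(\theta_n-p^{k-1})=0$, so $\theta_n$ is nilpotent
modulo $p$.

Return to general $S$. By the geometric series, $1-F\otimes\theta_n$ is bijective
on $S\otimes\cL_n$ for each $n\geq2$. In view of (\ref{leading}), successive
approximation shows that $\Gamma(1+J^2)=\phi(J^2)$.

Now let $u\in1+J^2$ satisfy $\Gamma(u)=0$. Suppose that
\[
u=[x_1,v_1]\cdots[x_d,v_d]\,(1+y),\qquad v_i\in1+J,\quad y\in J^n,
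\]
as holds for $n=2$ with all $v_i=1$. Then $\Gamma(1+y)=0$, so the leading term of $y$
vanishes in $S\otimes\cL_n$. Hence $y\equiv\sum_i(X_ia_i-a_iX_i)\bmod J^{n+1}$ with
$a_i\in J^{n-1}$. Modulo $J^{n+1}$, the elements of $1+J^n$ are central and
\[
[x_i,v_i(1+a_i)]\equiv[x_i,v_i]\,(1+X_ia_i-a_iX_i).
\]
So replacing $v_i$ by $v_i(1+a_i)$ replaces $n$ by $n+1$. The $v_i$ converge, and in
the limit $u$ is a product of $d$ commutators. Thus $\kappa(u)=1$.
\end{proof}

We may now define a homomorphism
\[
\cE=\Gamma^{-1}\circ\phi:\ J^2\longrightarrow\kappa(1+J^2)\subset\Kr_1(\Lambda).
\]
The definition of $\Gamma$ does not involve the basis of $\cF$. Hence $\Gamma$ and
$\cE$ commute with all homomorphisms between finitely generated free groups, and
with all homomorphisms of coefficient rings that respect $F$.

\subsection{Passage to a finite quotient}

Let $G$ be a finite $p$-group, and let $\pi:\cF\to G$ be a surjection with kernel
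$\cN$. The ideal $I_G$ is small, say $I_G^m\subset pS[G]$. So $\pi$ extends
continuously to $\Lambda\to S[G]$, and $\pi(J^n)=I_G^n$. Let $\fn\subset J$ be the
kernel of this extension. We also write $\pi$ for the induced map on $\Kr_1$.

\begin{lemma}\label{relations}
Let $\nu_1,\dots,\nu_k$ generate the group $\cN$.

{\rm (a)} $\fn=\sum_j\Lambda(\nu_j-1)$.

{\rm (b)} $\pi\circ\cE$ is trivial on $J\fn+\fn J$.

{\rm (c)} If $a_j\in\Lambda$ has constant term $r_j$, then
\[
\Gamma\Big(1+\sum\nolimits_ja_j(\nu_j-1)\Big)\in
\phi\Big(\sum\nolimits_j(r_j-F(r_j))(\nu_j-1)+J\fn\Big).
\]
\end{lemma}

\begin{proof}
(a) Let $T\subset\cF$ be a transversal for $\cN$. Then
$S[\cF]=S[T]\oplus\sum_jS[\cF](\nu_j-1)$, and the words of length $m$ in the $X_i$ have
their first component in $pS[T]$. Thus $J^m\subset p\Lambda+\sum_j\Lambda(\nu_j-1)$,
and the map
\[
S[T]\oplus\Lambda^k\to\Lambda,\qquad (s,(a_j))\mapsto s+\sum\nolimits_j a_j(\nu_j-1),
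\]
is onto modulo $p$. Both sides are $p$-adically complete, so it is onto. As $\pi$ is
injective on $S[T]$, (a) follows.

For the rest, let $\cF^+$ be obtained from $\cF$ by adjoining free generators
$y_1,\dots,y_k$, and put $Y_j=y_j-1$. Define retractions $\alpha,\beta:\cF^+\to\cF$ by
$\alpha(y_j)=\nu_j$ and $\beta(y_j)=1$. Note that $\pi\alpha=\pi\beta$.

(b) For $a\in J$, functoriality gives
\[
\pi\cE(a(\nu_j-1))=\pi\alpha\cE(aY_j)=\pi\beta\cE(aY_j)=\pi\cE(0)=1 .
\]
Now use (a) and the equality $\phi(\fn J)=\phi(J\fn)$.

(c) The element $\Gamma(1+\sum a_jY_j)$ is killed by $\beta$, so each cyclic word in it
involves some $Y_j$. It therefore has the form $\phi(\sum b_jY_j)$. Since
$\Psi(Y_j)\equiv pY_j$ modulo terms of higher degree, the constant term of $b_j$ is
$r_j-F(r_j)$. Now apply $\alpha$.
\end{proof}

For $u\in1+I_G$ the series $\log u$ converges $p$-adically in $S[G][1/p]$, and we put
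$\Gamma_G(u)=(1-p^{-1}\Psi)\phi(\log u)$. Applying $\pi$ to the terms of
(\ref{series}) shows that $\Gamma_G\circ\pi=\pi\circ\Gamma$. If $\rho:G\to\GL_n(\cO)$ has
character $\chi$, then
\begin{equation}\label{logdet}
\chi(\log u)=\log\det\nolimits_\rho(u).
\end{equation}
This is the formal identity $\tr\log(1+ty)=\log\det(1+ty)$ for $y=\rho(u)-1$,
evaluated at $t=1$. The evaluation is allowed because $y$, and hence each
nonconstant coefficient of $\det(1+ty)$, is nilpotent modulo $p$. The character table
is invertible, so $\phi\circ\log$ and $\Gamma_G$ induce homomorphisms on
$\kappa(1+I_G)$, and they vanish wherever all the $\det_\rho$ are trivial.

\begin{proposition}\label{SK}
If $S$ is admissible, then $\SK_1(S[G])=\pi\cE(J^2\cap\fn)$, and there is an exact
sequence
\[
1\to\SK_1(S[G])\to\kappa(1+I_G^2)\xrightarrow{\ \Gamma_G\ }\phi(I_G^2)\to0 .
\]
\end{proposition}

\begin{proof}
The map $\pi\cE$ sends $J^2$ onto $\kappa(1+I_G^2)$, and $\Gamma_G\pi\cE=\phi\pi$. So
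$\Gamma_G$ is onto. Since $\pi$ maps $[\Lambda,\Lambda]\subset\ker\cE$ onto
$[S[G],S[G]]$, the kernel of $\Gamma_G$ is $\pi\cE(J^2\cap\fn)$. It remains to identify
this kernel with $\SK_1(S[G])$.

As $\SK_1(S)=\{1\}$, Lemma \ref{rad} shows that an element of $\SK_1(S[G])$ has the form
$\kappa(u)$ with $u\in1+I_G$. By (\ref{comm}), $u$ maps to $1$ in $S[G^{\ab}]$, so
$u\in1+I_G^2$. By Lemma \ref{det} and (\ref{logdet}), $\Gamma_G(u)=0$.

Conversely, let $z\in J^2\cap\fn$. We work over the $p$-adic completion
$S\langle t\rangle$ of $S[t]$, with $F(t)=t^p$. Choose $u(t)\in1+I_G$ over this ring
representing $\pi\cE(tz)$. The substitutions $t=0$ and $t=1$ respect $F$, so
$\kappa(u(0))=1$ and $\kappa(u(1))=\pi\cE(z)$. The series $\ell=\phi(\log u(t))$ vanishes
at $t=0$, and $p\ell=\Psi\ell$ because $\Gamma_G(u(t))=\phi\pi(tz)=0$. As $\Psi$ raises the
order of vanishing at $t=0$, we get $\ell=0$. By (\ref{logdet}), each $\det_\rho(u(t))$ is
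a power series over a $\Q$-algebra with constant term $1$ and logarithm $0$. So it
equals $1$. Putting $t=1$ and using Lemma \ref{det} gives $\pi\cE(z)\in\SK_1(S[G])$.
\end{proof}

\subsection{The inverse of Oliver's map}

Hopf's formula [B, II.5.3] states that
$H_2(G)=(\cN\cap[\cF,\cF])/[\cN,\cF]$, naturally in the presentation. If $g,h\in\cF$ have
images in an abelian subgroup $A$, then the element $\pi g\wedge\pi h$ of
$H_2(A)=\wedge^2A$ maps to the class of $[g,h]$. Hence
\[
\Hb_2(G)=(\cN\cap[\cF,\cF])/\cN_1,
\]
where $\cN_1$ is generated by those commutators $[g,h]$, with $g,h\in\cF$, that lie in
$\cN$. Put $\cM=\cN_1\cN^{|G|}$, $\wt G=\cF/\cM$ and $Z=\cN/\cM$. Then $\wt G$ is a finite
$p$-group, and $Z$ is central in it.

\begin{lemma}\label{cover}
The map $\Hb_2(G)\to Z$ is a split injection, and $\Hb_2(\wt G)\to\Hb_2(G)$ is zero.
There is a class function $\tau:\wt G\to Z$ with $\tau(gz)=\tau(g)z$ for all $z\in Z$.
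\end{lemma}

\begin{proof}
The quotient of $\cN/\cN_1$ by $\Hb_2(G)$ embeds in $\cF^{\ab}$, so it is free abelian.
Thus $\Hb_2(G)$ is a direct summand of $\cN/\cN_1$. Being killed by $|G|$, it is also a
direct summand of $Z$. In particular $\cM\cap[\cF,\cF]=\cN_1$, which gives the second
assertion. No element $z\neq1$ of $Z$ is a commutator in $\wt G$, so $Z$ acts freely on
the conjugacy classes of $\wt G$. Choose one class in each orbit and let $\tau$ be
trivial on it.
\end{proof}

Theorem \ref{thmA} is the case $S=R$ of the following result.

\begin{theorem}\label{pgroup}
For admissible $S$ and a finite $p$-group $G$, the rule
\[
\sigma(r\otimes\nu)=\pi\cE(r(\nu-1)),\qquad r\in S,\quad \nu\in\cN\cap[\cF,\cF],
\]
defines an isomorphism $\sigma:S_F\otimes\Hb_2(G)\to\SK_1(S[G])$. It is independent of the
presentation, and natural in $G$ and in $(S,F)$.
\end{theorem}

\begin{proof}
The rule $r\otimes\nu\mapsto r(\nu-1)$ defines a homomorphism
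\[
S\otimes\cN/[\cN,\cF]\longrightarrow\fn/(J\fn+\fn J),
\]
which is onto by Lemma \ref{relations}(a). Since $S$ is flat over $\Z$, the kernel of its
composite with the map to $J/J^2=S\otimes\cF^{\ab}$ is $S\otimes H_2(G)$. So
$S\otimes H_2(G)$ maps onto $(J^2\cap\fn)/(J\fn+\fn J)$. By Lemma \ref{relations}(b) and
Proposition \ref{SK}, we obtain a surjection $\sigma:S\otimes H_2(G)\to\SK_1(S[G])$. Any
homomorphism of groups lifts to their presentations, so the functoriality of $\cE$ gives
the naturality of $\sigma$ and its independence of the presentation.

If $G$ is abelian, then $\SK_1(S[G])=\{1\}$ by Proposition \ref{SK} and (\ref{comm}). By
naturality, $\sigma$ kills $S\otimes H_2^{\ab}(G)$ for every $G$. Next let
$\nu\in\cN\cap[\cF,\cF]$, which we may include among the $\nu_j$. Then
$u=1+r(\nu-1)$ lies in $1+J^2$, and Lemma \ref{relations}(b) and (c) give
$\sigma((r-F(r))\otimes\nu)=\kappa(\pi u)=1$. So $\sigma$ factors through
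$S_F\otimes\Hb_2(G)$.

To prove injectivity, extend $\tau$ linearly and form the composite
\[
\tau:\Lambda\to S[\wt G]\to S\otimes Z .
\]
It kills $[\Lambda,\Lambda]$. For $\nu\in\cN$ and $a\in\Lambda$ with constant term $r$, it
sends $a(\nu-1)$ to $r\otimes\nu$; in particular it kills $J\fn$. Suppose that
$\xi=\sum r_i\otimes\mu_i\in S\otimes H_2(G)$ has $\sigma(\xi)=1$, and put
$z=\sum r_i(\mu_i-1)$. By Lemma \ref{rad}, $\cE(z)=\kappa(1+y)$ for some $y\in\fn$, so
$\phi(z)=\Gamma(1+y)$. Lemma \ref{relations}(a) and (c) now show that $\tau(z)$ vanishes
in $S_F\otimes Z$. But $\tau(z)$ is the image of $\xi$, and $S_F\otimes\Hb_2(G)$ is a
direct summand of $S_F\otimes Z$. So $\xi$ vanishes in $S_F\otimes\Hb_2(G)$.
\end{proof}

\section{Character action and reduction to subgroups}\label{s4}

From now on $G$ is any finite group. Let $C$ denote a cyclic group of order prime to $p$,
and $P$ a $p$-group. Groups $C\times P$ are called \emph{elementary}, and groups
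$C\rtimes P$ \emph{hyperelementary}. Direct limits over a family of subgroups of $G$ are
taken with respect to inclusions and conjugations.

\subsection{Classical results}\label{ss41}

We use four facts.

\smallskip
(1) (Swan, Lam; see [CR, \S\S38--39] and [O2, Chapter 11].) The Grothendieck ring of
$\Z_p[G]$-lattices is $\Gr_0(\Q_p[G])$. Tensoring with lattices makes
$G\mapsto\Kr_1(R[G])$ a Green module over the Green ring $G\mapsto\Gr_0(\Q_p[G])$. The
same holds with $N^c$ in place of $R$, and so $G\mapsto\SK_1(R[G])$ is a Green submodule.

(2) (Artin, Witt--Berman; [S1, Theorems 26 and 28].) In $\Gr_0(\Q_p[G])$, some positive
integer is a sum of elements induced from cyclic subgroups. Some integer prime to $p$ is
a sum of elements induced from hyperelementary subgroups.

(3) (Dress [D]; see [O2, Theorem 11.1].) Let $M$ be a Green module over a Green ring that
is generated by induction from a class of groups closed under subgroups and isomorphisms.
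Then $M(G)=\varinjlim M(H)$, where $H$ runs over the subgroups of $G$ in that class.

(4) ([S1, Theorem 33].) If $k$ is the residue field of $W$, then $\Gr_0(k[G])$ is generated
by the reductions of $W[G]$-lattices.

\subsection{Reduction for $\SK_1$}

\begin{proposition}\label{dress}
We have $\SK_1(R[G])=\varinjlim\SK_1(R[H])$, where $H$ runs over the hyperelementary
subgroups of $G$.
\end{proposition}

\begin{proof}
By (1)--(3), applied to $\Z_{(p)}\otimes\Gr_0(\Q_p[G])$, it is enough to show that
$\SK_1(R[G])$ is killed by a power of $p$ for every $G$.

Write $\mathbb F_p[G]/{\rm rad}=\prod_i{\rm M}_{n_i}(k_i)$ with finite fields $k_i$. The
kernel $\mathfrak r$ of $R[G]\to\prod_i{\rm M}_{n_i}(R\otimes k_i)$ is a small ideal. Each
finitely generated $k_i[G]$-module defines a map $\Kr_1(R[G])\to\Kr_1(R\otimes k_i)$, which
depends additively on its class in $\Gr_0(k_i[G])$. For the reduction of a $W[G]$-lattice,
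this map sends $\SK_1(R[G])$ through $\SK_1(R\otimes W)=\{1\}$. By (4) it kills
$\SK_1(R[G])$ for every module, in particular for $k_i^{n_i}$. So
$\SK_1(R[G])\subset\kappa(1+\mathfrak r)$ by Lemma \ref{rad}.

If $u\in1+\mathfrak r$ and $\kappa(u)\in\SK_1(R[G])$, then $\det_\rho(u^a)=1$ for all
$a\in\Z$, and so for all $a\in\Z_p$ by continuity. Hence $\SK_1(R[G])$ is divisible by every
integer prime to $p$. By (\ref{comm}) it is trivial for cyclic $G$, so by (2) and Frobenius
reciprocity it has finite exponent for every $G$. This exponent must be a power of $p$.
\end{proof}

\subsection{Reduction for homology}

Put $\cH(G)=\Hb_2(G,R[G_r])_\Psi$. This is a functor of $G$.

\begin{lemma}\label{homology}
We have $\cH(G)=\varinjlim\cH(E)$, where $E$ runs over the elementary subgroups of $G$.
\end{lemma}

\begin{proof}
Put $M(G)=H_2(G,R[G_r])$. By Shapiro's lemma this is the direct sum of the groups
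$H_2(Z_G(s),R)$, where $s$ runs over $G_r$ up to conjugacy and $Z_G(s)$ is its centralizer.
Each summand is the direct limit of the $H_2(Q,R)$ over the $p$-subgroups $Q$ of $Z_G(s)$,
by (3) for the Green ring $H^0(-,\Z_{(p)})$. So $M(G)$ is the direct limit of the
$H_2(Q,Rs)$ over all such pairs $(s,Q)$, with respect to inclusions of $Q$ and simultaneous
conjugation.

The maps $H_2(Q,Rs)\to M(\langle s\rangle\times Q)$ therefore define a section of
$\varinjlim M(E)\to M(G)$. This section is onto, because each $M(E)$ is generated by the
contributions of pairs in $E$. Thus $M(G)=\varinjlim M(E)$. For abelian $A$, the group $M(A)$
is generated by the images of the $M(E)$ with $E\subset A$, and these $E$ are abelian. The
lemma follows, since direct limits commute with cokernels.
\end{proof}

Let $E=C\times P$ be elementary. The ring $S=R[C]$ with the Frobenius lift $\Psi$ is
admissible, and we have $R[E]=S[P]$ and $\cH(E)=S_\Psi\otimes\Hb_2(P)$. So Theorem
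\ref{pgroup} gives an isomorphism $\cH(E)\to\SK_1(R[E])$, natural for homomorphisms of
elementary groups. By Lemma \ref{homology} these isomorphisms induce a map
\[
\sigma_G:\cH(G)\longrightarrow\SK_1(R[G])
\]
for every $G$. It is natural in $(R,F)$. It is also natural in $G$, since a homomorphic image
of an elementary group is elementary.

\section{$\SK_1$ for hyperelementary groups}\label{s5}

\subsection{Twisted group rings}

Let $m$ be prime to $p$, and let $\zeta$ be a primitive $m$-th root of unity. Put
$\cW=\Z_p\otimes\Z[\zeta]$ and $S=R\otimes\cW$, with $F(\zeta)=\zeta^p$. Let a finite
$p$-group $P$ act on $S$ through a surjection onto a subgroup $\Delta$ of
${\rm Gal}(\Q(\zeta)/\Q)$, with kernel $H$. Write $S\circ P$ for the twisted group ring.

For $\delta\neq1$ in $\Delta$, the element $\delta(\zeta)-\zeta$ is a unit of $\cW$. It
follows that $S[H]$ is the centralizer of $\zeta$ in $S\circ P$. It also follows that $\cW$ is
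a Galois extension of $\cW^\Delta$ (see [AG, Appendix]). So there is an element $\eta\in\cW$
of trace $1$, and $\cW\circ\Delta\cong{\rm M}_{|\Delta|}(\cW^\Delta)$. The ring $\cW^\Delta$
is a product of rings $W$, so (iii) gives $\SK_1(S\circ\Delta)=\{1\}$.

Conjugation by $P$ makes $\Kr_1(S[H])$ a $\Delta$-module. Let
$\ind:\Kr_1(S[H])\to\Kr_1(S\circ P)$ be induced by inclusion; it factors through the
$\Delta$-coinvariants. The next result corresponds to [O2, Theorem 12.3] and
[CPT2, Theorem 5.5], and Steps 2 and 3 adapt the arguments given there.

\begin{proposition}\label{twisted}
The map $\ind:\SK_1(S[H])_\Delta\to\SK_1(S\circ P)$ is an isomorphism.
\end{proposition}

\begin{proof}
Put $U=\kappa(1+I_H)$ and $V=\SK_1(S[H])\subset U$. Let $[\Delta,U]$ be the kernel of
$U\to U_\Delta$.

\textbf{Step 1.} Let $Q\subset H$ be normal in $P$. The kernel of
$S\circ P\to S\circ(P/Q)$ is a small ideal. Lemmas \ref{rad} and \ref{coprime} show that
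\begin{equation}\label{kernel}
\ker\big(\Kr_1(S\circ P)\to\Kr_1(S\circ(P/Q))\big)=\ind\,\kappa(1+I),
\end{equation}
where $I=\ker(S[H]\to S[H/Q])$. Taking $Q=H$ gives $\SK_1(S\circ P)\subset\ind U$.

\textbf{Step 2.} The ring $S[H]/I_H^2$ is commutative, so $U/\kappa(1+I_H^2)=I_H/I_H^2$.
Together with Proposition \ref{SK}, this gives an exact sequence of $\Delta$-modules
\[
0\to\phi(I_H^2)\to U/V\to I_H/I_H^2\to0 .
\]
The outer terms are $S$-modules on which $\Delta$ acts semilinearly. On such a module the
identity is the norm of multiplication by $\eta$, so all Tate cohomology groups vanish
[S2, Chapters VIII and IX]. Hence they vanish for $U/V$.

The action of $S\circ P$ on the free right module $\bigoplus_{g\in P/H}gS[H]$ gives a map
$\res:\Kr_1(S\circ P)\to\Kr_1(S[H])$. It preserves $\SK_1$, and $\res\circ\ind$ is the norm
of $\Delta$. Since $\widehat H^{-1}(\Delta,U/V)=0$, we conclude that
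\begin{equation}\label{norm}
x\in U\ \text{ and }\ \ind x\in\SK_1(S\circ P)\quad\Longrightarrow\quad
x\in V\cdot[\Delta,U].
\end{equation}
With Step 1, this proves surjectivity.

\textbf{Step 3.} Write $P=\cF/\cN$ with $\cF$ free of finite rank. The preimage $\cF_H$ of
$H$ is also free of finite rank. Form the subgroup $\cM$ of Lemma \ref{cover} for the
presentation $\cF_H\to H$; it is normal in $\cF$. Put $\wt P=\cF/\cM$ and
$\wt H=\cF_H/\cM$, and define $\wt U$ and $\wt V$ accordingly. By Lemma \ref{cover} and
Theorem \ref{pgroup}, the map $\wt V\to V$ is trivial.

Let $x\in V$ satisfy $\ind x=1$, and lift $x$ to $\wt x\in\wt U$. Then $\ind\wt x$ dies in
$\Kr_1(S\circ P)$. By (\ref{kernel}) for $\wt P$, we can change the lift so that
$\ind\wt x=1$. By (\ref{norm}) for $\wt P$, we then have
$\wt x\in\wt V\cdot[\Delta,\wt U]$, and so $x\in[\Delta,U]$. As $H_1(\Delta,U/V)=0$, the map
$V_\Delta\to U_\Delta$ is injective. So $x$ is trivial in $V_\Delta$.
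\end{proof}

\subsection{The map $\sigma_G$}

For any $G$-module $M$, let $\Hb_2(G,M)$ be the quotient of $H_2(G,M)$ by the images of the
$H_2(A,M)$ for abelian subgroups $A$. This is additive in $M$. For $M=R[G_r]$ it agrees with
the definition in the Introduction. Indeed, $H_2(A,R[G_r])$ is a sum of groups
$H_2(Z_A(s),Rs)$ with $s\in G_r$, and $s$ and $Z_A(s)$ generate an abelian group.

\begin{corollary}\label{hyper}
If $G=C\rtimes P$ is hyperelementary, then $\sigma_G$ is an isomorphism.
\end{corollary}

\begin{proof}
Let $m=|C|$. We have $G_r=C$ and $R[C]=\prod_{d\mid m}S_d$, where
$S_d=R\otimes\Z[\zeta_d]$ and $\zeta_d$ is a primitive $d$-th root of unity. Each factor is
stable under $P$ and $\Psi$. As $C$ acts trivially on $S_d$ and $m$ is a unit,
\[
\cH(G)=\bigoplus\nolimits_{d\mid m}\Hb_2(P,S_d)_\Psi,\qquad
\SK_1(R[G])=\bigoplus\nolimits_{d\mid m}\SK_1(S_d\circ P).
\]
On both sides, the quotient map $G\to G/C^d$ induces the projection onto the summands indexed
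by the divisors of $d$. By naturality, $\sigma_G$ is triangular with respect to divisibility,
and its $d$-th diagonal entry is the same as that of $\sigma_{G/C^d}$. It therefore suffices
to treat the entry with $d=m$.

Put $S=S_m$, let $H$ be the centralizer of $C$ in $P$, and let $\Delta=P/H$. Consider
\[
\big(S_F\otimes\Hb_2(H)\big)_\Delta\longrightarrow\Hb_2(P,S)_\Psi
\longrightarrow\SK_1(S\circ P),
\]
where the first map is corestriction and the second is the entry in question. By naturality
for $C\times H\subset G$ and for $R[C]\to S$, the composite is $\ind\circ\,\sigma$. This is
bijective by Theorem \ref{pgroup} and Proposition \ref{twisted}. The map of $P$-modules
$\Z[P]\otimes_{\Z[H]}S\to S$ is split by $s\mapsto\sum_{g\in P/H}g\otimes\eta\,g^{-1}(s)$, so
the first map is onto by Shapiro's lemma. Hence the second is bijective.
\end{proof}

\section{Arbitrary finite groups}\label{s6}

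\begin{proof}[Proof of Theorem \ref{thmB}]
Let $H$ run over the hyperelementary subgroups of $G$, and consider
\[
\varinjlim\cH(H)\longrightarrow\cH(G)\xrightarrow{\ \sigma_G\ }\SK_1(R[G]).
\]
The composite is bijective by Corollary \ref{hyper} and Proposition \ref{dress}. The first map
is onto by Lemma \ref{homology}. Therefore $\sigma_G$ is bijective, and
$\Theta_{R[G]}=\sigma_G^{-1}$ is the required natural isomorphism.
\end{proof}

\end{document}
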